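\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem*{mthma}{Theorem~A}
\newtheorem*{mthmb}{Theorem~B}
\newtheorem*{mcorc}{Corollary~C}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\CPo}{\mathbb{CP}^1}
\newcommand{\M}{\operatorname{Mod}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\bS}{\overline{\Sigma}}

\begin{document}

\title[Spin Lefschetz fibrations up to the BMY line]{Spin Lefschetz fibrations up to the Bogomolov--Miyaoka--Yau line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every admissible lattice point of negative signature in the symplectic geography plane is realized by a simply-connected spin Lefschetz fibration over the $2$--sphere. We then show that for any finitely presented group $G$ there is a constant $C_G$ such that every admissible point with $0\le c_1^2\le 9\chi_h-C_G$ is realized by a spin Lefschetz fibration over the $2$--sphere with fundamental group $G$.
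\end{abstract}

\maketitle

\section{Introduction}

Arabadji and Baykur \cite{AB} showed that every finitely presented group is the fundamental group of a spin Lefschetz fibration over $S^2$, refining results of \cite{ABKP,Korkmaz}. They also showed that simply-connected spin Lefschetz fibrations realize all admissible pairs $(m,n)=(\chi_h,c_1^2)$ with $0\le n\le 8(m-6)$ and $n\le\frac{16}{3}m$. Here $\chi_h=\frac14(\eu+\sigma)$ and $c_1^2=2\eu+3\sigma$. A pair of integers $(m,n)$ is \emph{admissible} if the signature $n-8m$ is divisible by $16$, as Rokhlin's theorem requires. We first extend the simply-connected result to the whole range of negative signature.

\begin{mthma}
Every admissible pair $(m,n)$ with $0\le n<8m$ is $(\chi_h,c_1^2)$ of a simply-connected spin symplectic Lefschetz fibration $X\to S^2$. More generally, for any finitely presented group $G$ there is an integer $s_G\geq 1$ such that every admissible pair with $0\le n\le 8m-16s_G$ is realized by such a fibration with $\pi_1(X)\cong G$.
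\end{mthma}

Without the fibration structure, the first statement is due to B.~D.~Park and Szab\'o \cite{PS}. Less is known when the signature is positive. Baykur and Hamada \cite{BH1} built spin Lefschetz fibrations over $S^2$ with any signature divisible by $16$. Without the spin condition, Altun\"oz and Cengel \cite{AC} realized every rational slope in $(2,8)$. There are Lefschetz fibrations on the Bogomolov--Miyaoka--Yau (BMY) line $c_1^2=9\chi_h$ over bases of positive genus; see \cite{BSS}. Our main theorem fills the geography plane up to a bounded distance from this line, over the sphere and with any fundamental group.

\begin{mthmb}
For any finitely presented group $G$ there is a constant $C_G$ with the following property. For every admissible pair $(m,n)$ with
\[ 0\le n\le 9m-C_G, \]
there is a spin symplectic Lefschetz fibration $X\to S^2$ with $\pi_1(X)\cong G$, $\chi_h(X)=m$ and $c_1^2(X)=n$.
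\end{mthmb}

A minimal symplectic $4$--manifold which is not ruled has $c_1^2\ge0$, and is conjectured to have $c_1^2\le9\chi_h$. If this conjecture holds, Theorem~B is optimal up to the value of $C_G$. We do not compute $C_G$, and even for trivial $G$ we leave open the points of non-negative signature with $9m-C_G<n\le 9m$.

The theorem also improves on what is known for simply-connected spin symplectic $4$--manifolds with no fibration required.

\begin{mcorc}
There is a constant $C$ such that, for every even $t\ge0$ and every odd $l\ge 8t+C$, the form $tE_8\oplus lH$ is the intersection form of a simply-connected spin Lefschetz fibration over $S^2$. Its homeomorphism class contains infinitely many irreducible symplectic $4$--manifolds and infinitely many irreducible non-symplectic ones.
\end{mcorc}

Following the work of J.~Park \cite{Park}, the second statement was proved for $l\ge 8t+O(t^{6/7})$ by Akhmedov, B.~D.~Park and Urz\'ua \cite{APU}. Fushida-Hardy, Harris and B.~D.~Park \cite{FHP} recently used the surfaces of Roulleau and Urz\'ua \cite{RU} to lower the error term to $O(t^{4/5}\log^2t)$, assuming Cram\'er's conjecture on prime gaps. The symplectic BMY inequality would force $l\ge 8t-1$.

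Both of our constructions turn a Lefschetz fibration over $T^2$ into one over $S^2$ by inserting four fibers whose monodromy is an involution, as in the fibrations of Fintushel and Stern \cite{FS1}. For Theorem~A we start from a variant of the signature zero fibrations with four nodes found by Baykur and Hamada \cite{BH2}. The new point is to choose their monodromy so that it kills the fundamental group of the fiber. For Theorem~B we start from a ball quotient which fibers over $T^2$ equivariantly with respect to an involution. Covers of the base then produce arbitrarily large ball quotients with the same fiber and the same number of fixed points. Rito and Roulleau \cite{RR} study singular surfaces on the line $K^2=9\chi-18$ which arise in a similar way from the Cartwright--Steger surface.

\section{Preliminaries}

We collect here our conventions and the tools used in both constructions. General references are \cite{GS} for Lefschetz fibrations and \cite{BH1} for their spin structures.

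\subsection{Lefschetz fibrations and positive factorizations} \

Let $\Sigma_g^b$ be a compact oriented surface of genus $g$ with $b$ boundary components. We write $t_c$ for the right-handed Dehn twist along a simple closed curve $c$. Products act from the right factor first. For a word $W$ in Dehn twists, $W^\phi$ is the word obtained by applying $\phi$ to its curves, so that it represents $\phi W\phi^{-1}$.

A positive factorization $P=t_{c_1}\cdots t_{c_\ell}=t_\delta^j$ of a power of the boundary twist in $\M(\Sigma_g^1)$ defines a symplectic Lefschetz fibration $X_P\to S^2$ with a section. It has $\eu(X_P)=4-4g+\ell$, and $\pi_1(X_P)$ is the quotient of $\pi_1(\Sigma_g)$ by the normal closure of the $c_i$. A fiber sum of Lefschetz fibrations of genus $g\geq2$ is again a symplectic Lefschetz fibration.

Every word in positive and negative twists which is trivial in $\M(\Sigma_g)$ has a signature, equal to $\sigma(X_P)$ for the word $P$ above \cite{EN}. It is additive, and it is unchanged by global conjugation, Hurwitz moves and cancellation of $t_ct_c^{-1}$. Suppose $Q=t_{\delta_1}\cdots t_{\delta_b}$ is the factorization of a Lefschetz pencil on a manifold $Z$, and embed it in $\Sigma_g$. Then replacing $t_{\delta_1}\cdots t_{\delta_b}$ by $Q$ adds $\sigma(Z)$ to the signature \cite{EN,Baykur}. We use this for two genus--$2$ pencils:
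\begin{align}
t_{B_0}t_{B_1}t_{B_2}t_Ct_{C'}t_{B_2'}t_{B_1'}t_{B_0'}&=t_{\delta_1}t_{\delta_2}t_{\delta_3}t_{\delta_4} &&\text{in }\M(\Sigma_2^4),\label{eq:hamada}\\
(t_{c_1}t_{c_2}t_{c_3}t_{c_4}t_{c_5})^6&=t_{\delta_1}t_{\delta_2} &&\text{in }\M(\Sigma_2^2).\label{eq:chain}
\end{align}
The first is Hamada's pencil on $S^2\times T^2$ \cite{Hamada}, in the form given in \cite[Section~4.1]{AB}. We describe its curves in Section~\ref{sec:block}. The second is the chain relation, a pencil on the K3 surface. The two substitutions change (length, signature) by $(4,0)$ and $(28,-16)$, respectively.

\subsection{Fundamental groups} \

Let $\pi$ be a homomorphism from the fundamental group of a surface to some group. We say that a curve \emph{dies} if it lies in $\ker\pi$. The twist $t_d$ alters a loop by inserting a conjugate of $d^{\pm1}$ at each crossing with $d$. This gives the following observation, which underlies Korkmaz's construction in \cite{Korkmaz}.

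\begin{lemma}\label{lem:trick}
If $d$ dies, then $\pi\circ t_d=\pi$. Conversely, if a loop $\gamma$ crosses $d$ exactly once and $\pi(t_d^{\pm1}(\gamma))=\pi(\gamma)$, then $d$ dies.
\end{lemma}

When the base point is on the boundary, the lemma applies to arcs with endpoints on that boundary component, which we close up along the boundary.

Let $a_i,b_i$ denote a geometric basis for a surface group. We need two known facts. The first follows from \cite[Lemma~6.2]{GGP}, as explained in \cite[Section~3.2]{AB}. The second is a theorem of Grigorchuk, Kurchanov and Zieschang \cite{GKZ}.

\begin{lemma}\label{lem:groups}
\textup{(a)} For any finitely presented group $G$ there are $a\ge0$ and non-separating curves $c_1,\dots,c_r$ on $\Sigma_a^1\subset\Sigma_a$, which include $a_1,\dots,a_a$, such that $G$ is the quotient of $\pi_1(\Sigma_a)$ by their normal closure. For trivial $G$ we take $a=r=0$.

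\textup{(b)} For any epimorphism from $\pi_1(\Sigma_h)$ to a free group of rank $a$, we have $h\ge a$, and there is a geometric basis in which $b_1,\dots,b_a$ map to a free basis and all other generators die.
\end{lemma}

\subsection{Spin monodromies} \

We identify a spin structure on a surface with its quadratic form $q$ on $H_1(\,\cdot\,;\Z_2)$, which satisfies $q(x+y)=q(x)+q(y)+x\cdot y$. We call $c$ a \emph{spin curve} if $q(c)=1$. The twist along a spin curve preserves $q$. Every one-holed torus contains a spin curve. The vanishing cycles of a spin Lefschetz fibration are spin curves for the form induced on the fiber, and there is the following converse.

\begin{thm}[Stipsicz \cite{Stipsicz}]\label{thm:spin}
If $P$ is a positive factorization of an even power of $t_\delta$ in $\M(\Sigma_g^1)$ along spin curves for $q$, then $X_P$ has a spin structure which induces $q$ on the fiber.
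\end{thm}

We also need a change of coordinates principle.

\begin{lemma}\label{lem:coord}
Let $S$ be a surface with one boundary component and a quadratic form $q$. Let $U$ be a compact subsurface of its interior with connected complement. If a diffeomorphism $\phi$ of $S$ satisfies $q(\phi(x))=q(x)$ for all classes $x$ carried by $U$, then some diffeomorphism preserving $q$ agrees with $\phi$ on $U$.
\end{lemma}

\begin{proof}
The function $q\circ\phi-q$ is linear, so it equals $x\mapsto x\cdot v$ for a class $v$ orthogonal to $H_1(U;\Z_2)$. We may assume $v\neq0$. By duality $v$ is carried by the connected surface $S\setminus U$, so it is represented by a simple closed curve there. The Arf invariants of $q$ and $q\circ\phi$ are equal and differ by $q(v)$, so $q(v)=0$. Hence $q(t_v(x))=q(x)+x\cdot v=q(\phi(x))$, and $\phi t_v^{-1}$ is the required map.
\end{proof}

\subsection{Involutions}\label{sec:inv} \

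Let $\iota$ be an orientation-preserving involution of a closed surface $\Sigma$ with $4s>0$ fixed points. If $\bS=\Sigma/\iota$ has genus $h$, then $\Sigma$ has genus $g=2h+2s-1$. Set
\[ N=\ker\big(\pi_1(\Sigma)\to\pi_1(\bS)\big). \]
Let $V$ be the minimal resolution of $(\Sigma\times D^2)/(\iota,-1)$. It maps to $D^2/{\pm1}$, and the central fiber is twice $\bS$ plus $4s$ spheres of square $-2$. Thus $V$ is a plumbing in which $\bS$ has square $-2s$. In particular $V$ is spin, $\pi_1(V)=\pi_1(\bS)$, and $\sigma(V)=-4s$.

The splitting of this fiber into nodal fibers goes back to \cite{FS1}, and explicit monodromies are given in \cite{Gurtas,Yun}. We include a proof of the version we need.

\begin{proposition}\label{prop:W}
The bundle $\partial V\to S^1$ extends to a Lefschetz fibration $V\to D^2$ with $2h+8s-2$ critical points. Let $\Sigma^1$ be the complement of a small invariant disk around a suitable fixed point $p$. The monodromy lifts to a positive word $W$ in $\M(\Sigma^1)$ with these properties.
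\begin{itemize}
\item[(i)] $W$ induces $\iota$ on $(\Sigma,p)$. Hence $W^2$ is a power of $t_\delta$, and $\sigma(W^2)=-8s$.
\item[(ii)] The curves of $W$ normally generate $N$. They are spin curves for the form induced by any spin structure on $V$.
\item[(iii)] One curve $c_0$ of $W$ is the preimage of an arc in $\bS$ joining two branch points other than $p$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose a branched cover $\varphi\colon\bS\to\CPo$ of degree $4s$ whose poles are the branch points of $\iota$, and whose $2h+8s-2$ critical points are simple and have distinct values. Give $\bS$ the induced complex structure. There are a line bundle $L$ and sections $f_0,f_1$ of $L^2$ with $\varphi=f_0/f_1$ and $\Sigma=\{u^2=f_1\}\subset L$. Consider
\[ V_\epsilon=\{w^2=tf_1-\epsilon f_0\}\subset L\times D^2, \]
where $t$ is the coordinate on $D^2$. The substitution $w=uz$, $t=z^2$ identifies $V_0$ with $(\Sigma\times D^2)/(\iota,-1)$. For small $\epsilon\ne0$, the surface $V_\epsilon$ smooths the $A_1$ singularities of $V_0$. It is therefore diffeomorphic to $V$, compatibly with the boundary fibrations.

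Now $V_\epsilon$ is the double cover of $\bS\times D^2$ branched along the graph $t=\epsilon\varphi$. So $t$ is a Lefschetz fibration on $V_\epsilon$, with one node for each critical point of $\varphi$. A vanishing cycle is the preimage of an arc joining two points of $\varphi^{-1}(1/\epsilon)$, and these lie near two of the poles. Fix one such cycle $c_0$, and let $p$ be a third pole. This gives (iii).

The points over $p$ with $w=\sqrt{-\epsilon f_0(p)}$ form a section. As $\epsilon\to0$, its boundary tends to the section of $\partial V_0$ given by the fixed point $p$. Hence $W$ induces $\iota$ on $(\Sigma,p)$. The manifold $X_{W^2}$ is the union of two copies of $V$, so its signature is $-8s$. Finally, (ii) holds because $\pi_1(V)=\pi_1(\bS)$ and $V$ is spin.
\end{proof}

A \emph{splitting} of $\Sigma$ is a decomposition $\Sigma=S\cup M\cup\iota(S)$ with $S\cong\Sigma_h^1$, where $M$ is the preimage of a disk containing all the branch points and the arc in (iii). The surface $M$ has genus $2s-1$, and all its curves lie in $N$.

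Any geometric basis of $\pi_1(\bS)$ is carried by the image of $S$ for some splitting. Indeed, start with a copy of $\Sigma_h^1$ which carries the basis and misses the branch points and the arc. Whenever the double cover is non-trivial over one of its bands, push that band across a branch point which is not on the arc.

Since $H^1(V;\Z_2)\to H^1(S;\Z_2)$ is an isomorphism, every quadratic form on $S$ is induced by a spin structure on $V$.

\section{Spin Lefschetz fibrations with negative signature}

In this section we prove Theorem~A. For $k\ge0$ and $s\ge s_G$, we construct a spin Lefschetz fibration $Z_{k,s}$ with fundamental group $G$ and $(\chi_h,c_1^2)=(k+2s,8k)$. It is assembled from four copies of $W$ and $k$ copies of the following block.

\subsection{The building block}\label{sec:block} \

Baykur and Hamada \cite{BH2} obtained Lefschetz fibrations over $T^2$ from genus--$2$ pencils by absorbing the boundary twists into a commutator. We use their idea for part (i) below. Part (ii) requires a different choice of the commutator.

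\begin{proposition}\label{prop:block}
There are a quadratic form $q$ on $S=\Sigma_5^1$, a product $P$ of four positive twists along spin curves, a word $\nu$ in positive and negative twists along spin curves, and a mapping class $\psi$ preserving $q$, such that:
\begin{itemize}
\item[(i)] the word $P\,\nu\,(\nu^\psi)^{-1}$ is trivial in $\M(S)$, and has signature zero;
\item[(ii)] if a homomorphism $\pi$ on $\pi_1(S)$, based on $\partial S$, kills the curves of $P$ and satisfies $\pi\circ\nu=\pi\circ\psi=\pi$, then $\pi$ is trivial.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{The curves.} We first describe the curves of \eqref{eq:hamada}, which are drawn in \cite[Figure~5]{AB}. Take a round disk with two round holes side by side on its horizontal diameter. Its double is a genus--$2$ surface with a front and a back sheet. Remove four small disks to obtain $E\cong\Sigma_2^4$. The boundary curves $\delta_1,\delta_2$ lie at the left and right ends of the diameter, and $\delta_3,\delta_4$ lie at the centers of the front and back sheets.

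Let $x_1,x_2$ be the rims of the left and right holes. Let $\alpha_i$ be the segment on the front from the bottom point of the disk to the innermost point of $x_i$. Let $\beta_i$ be the segment from there to the top point. Denote their copies on the back by $\alpha_i',\beta_i'$. Orient $x_i$ so that the path $\alpha_ix_i\beta_i$ passes around the outer side of the hole.

The curves $B_0'$ and $B_0$ lie on the front and the back, respectively, and run parallel to the outer circle around both holes. The curves $C$ and $C'$ are the doubles of two vertical chords between the holes, to the left and right of the center. Finally
\[ B_1=\alpha_1x_1\beta_1'(\alpha_2'x_2\beta_2)^{-1},\qquad B_2=\alpha_1\beta_1'(\alpha_2'\beta_2)^{-1}, \]
and $B_1',B_2'$ are obtained from these by exchanging the sheets. Let $y_i$ be the double of the vertical segment below the $i$th hole, which is homotopic to $\alpha_i(\alpha_i')^{-1}$.

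The curves $B_0,B_0',\delta_1,\delta_2$ bound a four-holed sphere $R_0$. The curves $\delta_4,\delta_3,C,C'$ bound a four-holed sphere $R_1$. Set
\[ \nu_0=t_{B_0}t_{B_0'}t_{\delta_1}^{-1}t_{\delta_2}^{-1},\qquad \nu_1=t_{\delta_4}t_{\delta_3}t_C^{-1}t_{C'}^{-1},\qquad P=t_{B_2'}t_{B_1'}(t_{B_1}t_{B_2})^{\nu_0}. \]
After a cyclic permutation, \eqref{eq:hamada} reads $P\nu_0=\nu_1$.

Form $S\cong\Sigma_5^1$ by attaching three bands to $E$, joining $\delta_1$, $\delta_2$ and $\delta_4$ to $\delta_3$. From now on the $\delta_i$ are pushed slightly into the interior of $E$. Define disjoint curves $z_1,z_2,z_3$ by closing up the following arcs through the three bands. For $i=1,2$, the arc of $z_i$ runs on the front from $\delta_i$ to $\delta_3$, above the $i$th hole. The arc of $z_3$ runs from $\delta_3$ along the diameter to the right hole, and returns on the back to $\delta_4$.

The curves $x_1,x_2,y_1,y_2,\delta_1,\delta_2,\delta_4,z_1,z_2,z_3$ form a basis of $H_1(S;\Z_2)$. Let $q(y_1)=0$, and let $q=1$ on the other nine. We have $\delta_3=\delta_1+\delta_2+\delta_4$, $C=\delta_1$, $C'=\delta_2$, and
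\begin{align*}
B_0&=x_1+x_2+\delta_4, & B_2&=y_1+y_2+\delta_2+\delta_4, & B_1&=B_2+x_1+x_2,\\
B_0'&=x_1+x_2+\delta_3, & B_2'&=y_1+y_2+\delta_2+\delta_3, & B_1'&=B_2'+x_1+x_2.
\end{align*}
It follows that all twelve curves in \eqref{eq:hamada} are spin curves. So are the curves of $P$.

\smallskip
\emph{The maps $\nu$ and $\psi$.} Set $\kappa=t_{z_1}t_{z_2}t_{x_1}$ and $\nu=\nu_0\kappa$. Let $U_0$ and $U_1$ be regular neighborhoods of
\[ (R_0\cup z_1\cup z_2)\sqcup x_1\sqcup(x_2\cup z_3)\qquad\text{and}\qquad(R_1\cup z_1\cup z_2)\sqcup x_1\sqcup(y_2\cup x_2). \]
The curves $z_1,z_2$ meet $R_0$ in arcs from $\delta_1,\delta_2$ to $B_0'$. They meet $R_1$ in arcs from $C,C'$ to $\delta_3$. The last component of each $U_i$ is a one-holed torus. Hence there is an orientation-preserving diffeomorphism $U_0\to U_1$ which acts on unoriented curves by
\begin{equation}\label{eq:psi}
(B_0,B_0',\delta_1,\delta_2,z_1,z_2,x_1,x_2,z_3)\longmapsto(\delta_4,\delta_3,C,C',z_1,z_2,x_1,y_2,x_2).
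\end{equation}
The formulas above show that both maps $H_1(U_i;\Z_2)\to H_1(S;\Z_2)$ are injective, so both complements are connected. The diffeomorphism therefore extends over $S$. The curves in \eqref{eq:psi} are spin curves and span the $H_1(U_i;\Z_2)$. By Lemma~\ref{lem:coord}, we can choose an extension $\psi_0$ which preserves $q$.

For any integer $j$, the map $\psi=t_{\delta_4}^{\,j}\psi_0$ also preserves $q$ and satisfies \eqref{eq:psi}. Then $\nu^\psi=\nu_1\kappa$, so $P\nu(\nu^\psi)^{-1}$ reduces to the relator $P\nu_0\nu_1^{-1}$ of \eqref{eq:hamada}. This proves (i) for every $j$.

\smallskip
\emph{The fundamental group.} Let $\pi$ be as in (ii). For $i=1,2$, the cocore of the band of $z_i$ crosses $z_i$ once and misses all other curves of $\nu$. The arc from $\delta_3$ through the left hole to $\delta_4$ does the same for $x_1$. By Lemma~\ref{lem:trick}, the curves $z_1,z_2,x_1$ die. Thus $\pi$ is invariant under $\kappa$, hence under $\nu_0$, and hence under $\nu_1=P\nu_0$. In particular $B_1$ and $B_2$ die, as well as $B_1'$ and $B_2'$.

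Consider an arc parallel to $z_1\cap E$, with endpoints on $\partial S$. Among the curves of $\nu_1$ it meets only $C$ and $\delta_3$, once each. The twists along these two have opposite signs, so $\nu_1$ alters the arc by inserting their band sum
\[ D=\alpha_1'\beta_1'(\alpha_2\beta_2)^{-1}. \]
Thus $D$ dies.

Collapse the tree $\alpha_1\cup\beta_1\cup\alpha_2$. Then $\pi_1(E)$ is generated by $x_1,x_2,\alpha_1',\beta_1',\alpha_2',\beta_2,\beta_2'$. The relations $B_2=B_2'=D=1$ become
\[ \beta_1'=\alpha_2'\beta_2,\qquad \alpha_1'=\beta_2',\qquad \alpha_1'\beta_1'=\beta_2. \]
Comparing $B_1$ with $B_2$ shows that $x_2$ dies along with $x_1$. By \eqref{eq:psi}, the curves $y_2=\psi(x_2)$ and $z_3=\psi^{-1}(x_2)$ die too. Now $y_2=1$ gives $\alpha_2'=1$, and then $\alpha_1'=\beta_2'=1$ and $\beta_1'=\beta_2$. The remaining generator $\beta_1'$ equals $\alpha_1'\beta_1'(\alpha_2'\beta_2')^{-1}$, which is the class of $\delta_4$. The relations $z_1=z_2=z_3=1$ eliminate the generators coming from the bands.

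We conclude that $\pi$ factors through
\[ \Gamma_0=\pi_1(S)/\langle\!\langle x_1,x_2,y_2,z_1,z_2,z_3,B_2,B_2',D\rangle\!\rangle. \]
This group is cyclic, is generated by $\delta_4$, and does not depend on $j$. Choose $u\in H_1(S;\Z)$ with $\psi_0(u)\cdot\delta_4=1$. In $\Gamma_0$ we have
\[ \psi(u)-u=\psi_0(u)-u\pm j\delta_4=(j_0\pm j)\delta_4 \]
for some integer $j_0$. Choose $j$ with $j_0\pm j=1$. Then $\delta_4$ dies, so $\pi$ is trivial.
\end{proof}

\subsection{The construction} \

Let $c_1,\dots,c_r\subset S_G=\Sigma_a^1$ be the curves of Lemma~\ref{lem:groups}(a). Let $s_G$ be the least positive integer with $2s_G-1\ge r+1$. For trivial $G$ this gives $s_G=1$. Fix $k\ge0$ and $s\ge s_G$.

Let $S'$ be the boundary connected sum of $k$ copies of the surface of Proposition~\ref{prop:block}. We now write $P$, $\nu$ and $\psi$ for the products of the $k$ copies of these elements. Take an involution $\iota$ with $4s$ fixed points and $h=5k+a$. Take a splitting of $\Sigma$, and identify $S$ with the boundary connected sum of $S'$ and $S_G$. Choose a spin structure on $V$ whose form $q$ restricts to the given one on $S'$.

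Join $S'$ to $p$ by an arc in $M$ whose image in $\bS$ is embedded and misses the other branch points. Let $A$ be a regular neighborhood of $S'$, this arc, and their images under $\iota$. The complement of $A$ is connected and contains $S_G$, and $M\setminus A$ has genus $2s-1\geq r+1$.

Choose $r+1$ disjoint one-holed tori in $M\setminus A$. In them choose pairs of curves $u_j,v_j$ meeting once, with $q(u_j)=1$, for $0\le j\le r$. For $j\geq1$, let $d_j$ be a band sum of $c_j$ with $u_j$, and also with $u_0$ if $q(c_j)=1$. Choose the bands to miss $A$ and $v_1,\dots,v_r$. Then $d_j$ is a spin curve which equals $c_j$ modulo $N$. It meets $v_j$ once and misses $v_i$ for $i\ge1$, $i\neq j$. Set $\phi=t_{d_1}\cdots t_{d_r}$ and
\begin{equation}\label{eq:word}
P_{k,s}=P\cdot W^\nu\, W\cdot(W\,W^\nu)^{\psi\phi}.
\end{equation}

\subsection{The spin structure and the Chern numbers} \

The word $W$ acts as $\iota$ on the curves in $S$, and $W^2$ is central. Using Hurwitz moves and cancellations, we can therefore rewrite
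\[ W^\nu W\ \text{ as }\ \nu\,(\nu^\iota)^{-1}W^2,\qquad\text{and}\qquad WW^\nu\ \text{ as }\ \nu^\iota\nu^{-1}W^2. \]
The curves of $\nu^\iota$ are fixed by $\psi$ and $\phi$, and the curves of $\nu$ are fixed by $\phi$. Thus $P_{k,s}$ can be rewritten as
\[ P\,\nu\,(\nu^\psi)^{-1}\cdot W^2\cdot(W^2)^{\psi\phi}. \]
By Propositions~\ref{prop:W} and~\ref{prop:block}, $P_{k,s}$ is a positive factorization of an even power of $t_\delta$, with signature $-16s$. Let $Z_{k,s}$ be the corresponding Lefschetz fibration. Since $\nu,\psi,\phi$ preserve $q$, all curves in \eqref{eq:word} are spin curves. So $Z_{k,s}$ is spin by Theorem~\ref{thm:spin}. Moreover
\[ \eu(Z_{k,s})=4-4(2h+2s-1)+4(2h+8s-2)+4k=24s+4k, \]
which gives $\chi_h(Z_{k,s})=k+2s$ and $c_1^2(Z_{k,s})=8k$.

\subsection{The fundamental group} \

Let $\pi\colon\pi_1(\Sigma,p)\to\pi_1(Z_{k,s})$ be the quotient map. It kills the curves of $P$ and the subgroups $N$, $\nu(N)$ and $\psi\phi(N)$.

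Let $x$ be a loop in $S'$, joined to $p$ by the chosen arc. Then $x\,\iota(x)^{-1}\in N$. The maps $\nu$ and $\psi$ fix $\iota(x)$, and $\phi$ fixes both $x$ and $\iota(x)$. Hence
\[ \pi(\nu(x))=\pi(\psi(x))=\pi(\iota(x))=\pi(x). \]
Applying Proposition~\ref{prop:block}(ii) to each of the $k$ summands, we see that all curves in $S'$ die. As $\psi$ is a product of twists along such curves, $\pi\circ\psi=\pi$. So $\phi(N)$ dies.

Suppose that $d_1,\dots,d_{j-1}$ die. Both $v_j$ and $\phi(v_j)=t_{d_1}\cdots t_{d_j}(v_j)$ die, so $d_j$ dies by Lemma~\ref{lem:trick}. By induction all the $d_j$ die.

Conversely, the normal closure of $N$, $\pi_1(S')$ and the $d_j$ contains every curve in \eqref{eq:word}, because $\nu,\psi,\phi$ are products of twists along curves in that subgroup. Therefore
\[ \pi_1(Z_{k,s})\cong\pi_1(\bS)/\langle\!\langle\pi_1(S'),c_1,\dots,c_r\rangle\!\rangle\cong G. \]

\begin{proof}[Proof of Theorem~A]
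An admissible pair with $0\le n\le 8m-16s_G$ has the form $(k+2s,8k)$ with $k\ge0$ and $s\ge s_G$, so it is realized by $Z_{k,s}$. For trivial $G$ we have $s_G=1$, and these are all the admissible pairs with $0\le n<8m$.
\end{proof}

\section{Geography near the BMY line}

In this section we prove Theorem~B. We first construct spin Lefschetz fibrations $X_d\to S^2$ which have a common fiber and lie on a line parallel to the BMY line. We then use fiber sums to adjust the fundamental group and to fill in the lattice points.

\subsection{A ball quotient with an involution} \

By a \emph{ball quotient} we mean a compact complex surface covered by the unit ball $\B\subset\C^2$. Such a surface has $c_1^2=9\chi_h>0$, so $\eu=3\chi_h$ and $\sigma=\chi_h$.

\begin{lemma}\label{lem:ball}
For every $K$ there is a ball quotient $Y$ with a holomorphic involution $\tau$ such that:
\begin{itemize}
\item[(a)] the fixed set of $\tau$ is finite and non-empty;
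\item[(b)] $Y$ has a holomorphic $1$--form $\omega$ with isolated zeros and $\tau^*\omega=-\omega$;
\item[(c)] the minimal resolution $\widehat Y$ of $Y/\tau$ is spin;
\item[(d)] $\pi_1(\widehat Y)$ surjects onto the free group $F_K$ of rank $K$.
\end{itemize}
\end{lemma}

The divisibility of canonical classes in finite covers of ball quotients is studied in much greater generality in \cite{ST}, and the forgetful maps used below are studied in \cite{Deraux}.

\begin{proof}
Let $\Pi$ be the del Pezzo surface of degree five, viewed as the compactified moduli space of five points on $\CPo$. It contains ten lines $D_{ij}$, along which two of the points collide. Two lines meet exactly when their index sets are disjoint. Forgetting the $i$th point defines a map $h_i\colon\Pi\to\CPo$. Each $D_{ij}$ is a section of $h_i$. The singular fibers of $h_i$ lie over $0,1,\infty$, and are the reduced curves $D_{jk}+D_{lm}$ with $i\notin\{j,k,l,m\}$. The five fiber classes span $H^2(\Pi;\Q)$, and $(h_1,h_2)$ is injective away from the lines.

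We apply the theorem of Deligne and Mostow \cite{DM} to the weights $\frac18(3,3,3,3,4)$. It gives a cocompact lattice $\Lambda<\mathrm{PU}(2,1)$ with $\B/\Lambda=\Pi$. The quotient map is branched exactly over the ten lines, with order $4$ over $D_{ij}$ for $i,j\le4$, and with order $8$ over $D_{i5}$. Over a point where lines of orders $b$ and $b'$ cross, it has the local form $(x,y)\mapsto(x^b,y^{b'})$.

Let $\Phi$ be the Fermat quartic curve. It is the $(\Z_4)^2$--cover of $\CPo$ branched with order $4$ over $0,1,\infty$. All the branching orders above are multiples of $4$, so each $h_i$ lifts to a map $\B\to\Phi$. This lift is equivariant for a homomorphism $\Lambda\to(\Z_4)^2$. By Selberg's lemma, there is a torsion-free normal subgroup $\Gamma<\Lambda$ of finite index in the kernels of all five homomorphisms. Set $Y=\B/\Gamma$. We obtain five maps $\tilde h_i\colon Y\to\Phi$.

Let $\tau\in\Lambda$ be the element $(x,y)\mapsto(-x,-y)$ of the stabilizer of a point over $D_{12}\cap D_{34}$. It acts on $Y$ with a fixed point, and $\tilde h_i\circ\tau=\tau_i\circ\tilde h_i$ for some $\tau_i\in(\Z_4)^2$. Up to a $\tau$--invariant unit, $\tilde h_i$ is given near this point by $x$ or $y$ when $i\le4$, and by $xy$ when $i=5$. Hence $\tau_5=1$, and for $i\le4$ the map $\tau_i$ changes the sign of one homogeneous coordinate. So $\Phi/\tau_i$ has genus $1$ for $i\le4$, and genus $3$ for $i=5$.

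(a) A curve fixed by $\tau$ would lie over some $D_{ij}$, and we may take $i\le4$. It would map onto $\Phi$ under $\tilde h_i$, which contradicts $\tau_i\ne1$.

(b) For $i\le4$, let $\omega_i$ be the pullback by $\tilde h_i$ of a non-zero $\tau_i$--anti-invariant holomorphic $1$--form on $\Phi$. The zeros of $\omega_i$ lie in finitely many fibers of $\tilde h_i$. No curve in $\Pi$ is contracted by all of $h_1,\dots,h_4$, so the $\omega_i$ have finitely many common zeros. Also $\omega_1\wedge\omega_2\not\equiv0$, so the $\omega_i$ span the cotangent space outside a curve. Stratifying $Y$ by the dimension of their span, we find that
\[ \Big\{(y,\lambda)\in Y\times\C^4 \;\Big|\; \sum\lambda_i\omega_i(y)=0\Big\} \]
has dimension at most $\max(2+2,\,1+3,\,0+4)=4$. Hence a generic combination $\omega=\sum\lambda_i\omega_i$ has finitely many zeros.

For the last two properties we pass to finite covers. We have $\pi_1(\widehat Y)=\pi_1(Y/\tau)$, and $\pi_1(Y)$ surjects onto this group because $\tau$ has a fixed point. Every connected finite cover of $\widehat Y$ thus arises in the same way from a connected finite cover of $Y$ with a lift of $\tau$. Properties (a) and (b) persist in these covers.

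(c) The $\tilde h_i$ induce maps $g_i\colon\widehat Y\to\Phi/\tau_i$. The singularities of $Y/\tau$ are of type $A_1$. So, like that of $Y$, the canonical class $K_{\widehat Y}$ is rationally a pullback from $\Pi$. Therefore
\[ bK_{\widehat Y}=\sum n_i\,g_i^*[\mathrm{pt}]\quad\text{in }H^2(\widehat Y;\Z) \]
for some integers $b>0$ and $n_i$. Each $\Phi/\tau_i$ has positive genus, so it has a connected cover of degree $2b$. Pass to a finite cover of $\widehat Y$ on which every $g_i$ lifts to such a cover. There each $g_i^*[\mathrm{pt}]$ is divisible by $2b$, so the canonical class is an even class plus a torsion class. A torsion class in $H^2$ is the Bockstein of a character of $\pi_1$ with finite image, and it vanishes in the corresponding cover. That cover is spin.

(d) The image of $\pi_1(\widehat Y)$ under $g_5$ has finite index in $\pi_1(\Phi)$. After a further cover, it is a surface group of genus at least $K$, and so it surjects onto $F_K$.
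\end{proof}

\subsection{The building block} \

We next obtain a fibration from $\omega$ by an equivariant version of Tischler's argument \cite{Tischler}. Fix a point $o$ with $\tau(o)=o$.

\begin{lemma}\label{lem:torus}
There are a lattice $L\subset\C$ and a Lefschetz fibration $f\colon Y\to\C/L$ with connected fibers, such that $f\circ\tau=-f$ and $f(o)=0$. No critical value of $f$ is fixed by $-1$.
\end{lemma}

\begin{proof}
Away from its zeros, $\omega$ defines a real surjection $T_yY\to\C$. This is an open condition.

Near each zero, write $\omega=dF$ with $F$ holomorphic. Add to $F$ a small generic complex linear function times a cut-off function. We do this equivariantly. If the zero is fixed by $\tau$, we use coordinates in which $\tau=-1$ and $F$ is odd, and we take an even cut-off function. The result is a closed anti-invariant $\C$--valued form which is surjective outside a finite set $Z$. Near each point of $Z$ it is the differential of a holomorphic Morse function. No point of $Z$ is fixed by $\tau$, since an odd function has no non-degenerate critical point at the origin.

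The anti-invariant classes in $H^1(Y;\Q(i))$ are dense among those in $H^1(Y;\C)$. Choose closed anti-invariant forms which vanish near $Z$ and represent a basis for the latter space. Adding a small combination of them, we obtain a form $\omega'$ with the same properties as before and with periods in $\Q(i)$.

The period group $L$ is discrete. If its rank were less than two, a non-trivial real combination of $\operatorname{Re}\omega'$ and $\operatorname{Im}\omega'$ would be exact. Its primitive would have a maximum, necessarily on $Z$, and this is impossible for the real part of a holomorphic Morse function. So $L$ is a lattice.

Set $f(y)=\int_o^y\omega'\in\C/L$. Then $f\circ\tau=-f$, and the critical points of $f$ are of Lefschetz type. Since $f$ is surjective on $\pi_1$, its fibers are connected \cite[Proposition~8.1.9]{GS}. Finally, $\tau$ acts freely on $Z$. By adding small opposite constants near the two points of each orbit, we can make the critical values distinct and not fixed by $-1$.
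\end{proof}

Let $\Sigma=f^{-1}(0)$ and $\iota=\tau|_\Sigma$. An invariant neighborhood of $\Sigma$ is $\Sigma\times D^2$ with the action $(\iota,-1)$. If $\iota$ has $b$ fixed points, then $b>0$, and the proper transform of $\bS$ in $\widehat Y$ has square $-b/2$. Since $\widehat Y$ is spin, $b=4s_0$ for some $s_0\geq1$. Thus $\widehat Y$ contains the manifold $V$ of Section~\ref{sec:inv}. Fix a spin structure on $\widehat Y$, and let $q$ be the form it induces on $\Sigma$, viewed as a fiber of $\partial V$.

\begin{proposition}\label{prop:Xd}
There are an epimorphism $\rho$ from $\pi_1(\Sigma)$ to a free group of rank at least $K$, and Lefschetz fibrations $X_d\to S^2$ with fiber $\Sigma$ for all $d\geq1$, such that:
\begin{itemize}
\item[(i)] $X_d$ has a spin structure which induces $q$ on $\Sigma$;
\item[(ii)] $\rho$ factors through $\pi_1(\bS)$, and through $\pi_1(X_d)$ for every $d$;
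\item[(iii)] $\chi_h(X_d)=\mu d+2s_0$ and $c_1^2(X_d)=9\mu d$, where $\mu=2\chi_h(Y)$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose a sublattice $L_d\subset 2L$ of index $d$. Let $Y_d\to\C/L_d$ be the pullback of $f$. Then $Y_d$ is a connected cover of $Y$ of degree $4d$, with the involution $\tau(y,z)=(\tau(y),-z)$. The four points of $\C/L_d$ fixed by $-1$ all map to $0\in\C/L$. So each of the four invariant fibers is a copy of $(\Sigma,\iota)$, and $\tau$ has exactly $16s_0$ fixed points on $Y_d$.

Let $X_d$ be the minimal resolution of $Y_d/\tau$. It maps to $(\C/L_d)/{\pm1}=S^2$, and this map is a Lefschetz fibration outside four copies of $V$. Using Proposition~\ref{prop:W} on these copies, we get a Lefschetz fibration $X_d\to S^2$. We take the reference fiber in the boundary of the copy over $0$.

The covering $Y_d\to Y$ induces a local diffeomorphism from the complement of finitely many points in $X_d$ to $\widehat Y$. It identifies each copy of $V$ with $V\subset\widehat Y$. The pulled back spin structure extends over the missing points, which proves (i).

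We also get a homomorphism $\pi_1(X_d)\to\pi_1(\widehat Y)\to F_K$. Its image contains that of $\pi_1(Y_d)$, so it has finite index and is free of rank at least $K$. Let $\rho$ be the composition with the surjection $\pi_1(\Sigma)\to\pi_1(X_d)$. This map has the same image, and it factors through $\pi_1(V)=\pi_1(\bS)$. It does not depend on $d$, as it is the map $\pi_1(\Sigma)\to\pi_1(\widehat Y)\to F_K$. This proves (ii).

Finally $\chi_h(Y_d)=2\mu d$, and the resolution is crepant. So
\[ c_1^2(X_d)=\tfrac12c_1^2(Y_d)=9\mu d,\qquad \eu(X_d)=\tfrac12(6\mu d-16s_0)+32s_0=3\mu d+24s_0. \]
Since $12\chi_h=c_1^2+\eu$, this gives (iii).
\end{proof}

\subsection{The construction} \

Given $G$, let $a$ and $c_1,\dots,c_r$ be as in Lemma~\ref{lem:groups}(a). Apply Proposition~\ref{prop:Xd} with $K=a+3$, so that $\bS$ has genus $h\ge a+3$. Compose $\rho$ with an epimorphism onto $F_a$, and choose a geometric basis of $\pi_1(\bS)$ as in Lemma~\ref{lem:groups}(b). Take a splitting $\Sigma=S\cup M\cup\iota(S)$ which carries this basis. Let $S_G\subset S$ be a copy of $\Sigma_a^1$ carrying the first $a$ pairs.

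We obtain an epimorphism $\rho_G\colon\pi_1(\Sigma)\to G$ which factors through every $\pi_1(X_d)$. Its kernel is normally generated by $N$ and finitely many non-separating curves in $S$, namely $c_1,\dots,c_r\subset S_G$ and the basis curves outside $S_G$. The subsurface
\[ \Sigma'=\Sigma^1\setminus(S_G\cup\iota(S_G)) \]
has genus at least $7$ and contains $c_0$. All its curves lie in $\ker\rho_G$.

Call a positive factorization of an even power of $t_\delta$ in $\M(\Sigma^1)$ \emph{good} if all its curves are spin curves in $\ker\rho_G$. The word $U_0=W^4$ is good by Proposition~\ref{prop:W}. Goodness is preserved by products and Hurwitz moves. By Lemma~\ref{lem:trick}, it is also preserved under conjugation by any map which preserves $q$ and is a product of twists along curves in $\ker\rho_G$.

For a good factorization $U$ of length $\ell$ and signature $\sigma$, set
\[ v(U)=\big(\tfrac14(\ell+\sigma),\,2\ell+3\sigma\big). \]
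This vector is additive in $U$, and a fiber sum with $X_U$ adds $v(U)$ to $(\chi_h,c_1^2)$. If $g$ is the genus of $\Sigma$, then
\[ v_0:=v(U_0)=\big(g-1+2s_0,\ 8(g-1)\big). \]

\begin{lemma}\label{lem:good}
\textup{(a)} There is a good factorization $U_G$ whose curves normally generate $\ker\rho_G$.

\textup{(b)} There are good factorizations $U_1,U_2$ with $v(U_1)=4v_0+(1,8)$ and $v(U_2)=2v_0+(3,8)$.
\end{lemma}

\begin{proof}
(a) Choose curves $u,u'\subset M\cap\Sigma^1$ meeting once, with $q(u)=1$. Let $c\subset S$ be one of the normal generators listed above. If $q(c)=1$, set $d=c$. Otherwise, let $d$ be a band sum of $c$ and $u$ along an arc missing $u'$. Then $d$ is a spin curve which equals $c$ modulo $N$.

Some loop in $N$ crosses $d$ exactly once. In the first case take $x\,\iota(x)^{-1}$, where $x$ is a loop in $S$ crossing $c$ once. In the second case take $u'$. By Lemma~\ref{lem:trick}, $d$ lies in the normal closure of $N$ and $t_d(N)$. So we can take $U_G=U_0U_0\prod_dU_0^{t_d}$.

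(b) Any spin curve in $\Sigma'$ is non-separating in $\Sigma'$, because the boundary curves of $\Sigma'$ are null-homologous. By Lemma~\ref{lem:coord}, it is the image of $c_0$ under a diffeomorphism which is supported in $\Sigma'$ and preserves $q$. It therefore appears in a good conjugate of $U_0$.

The surface $\Sigma'$ contains copies of $\Sigma_5^1$ and $\Sigma_3^1$ on which $q$ has either Arf invariant. Quadratic forms with the same Arf invariant are related by a diffeomorphism. So we can embed relation \eqref{eq:hamada} in $\Sigma'$ with all its curves spin, using the form from Proposition~\ref{prop:block}. We can do the same for \eqref{eq:chain}: take a form on $\Sigma_3^1$ which equals $1$ on the five curves of a chain, and note that each boundary curve is homologous to the sum of three disjoint ones among them.

Now multiply four good conjugates of $U_0$ which contain $t_{\delta_1},\dots,t_{\delta_4}$, respectively. Bring these four twists together by Hurwitz moves, and substitute \eqref{eq:hamada}. This gives $U_1$. Using two conjugates and \eqref{eq:chain} gives $U_2$. The changes $(4,0)$ and $(28,-16)$ in $(\ell,\sigma)$ add $(1,8)$ and $(3,8)$ to $v$.
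\end{proof}

For $d\geq1$ and a good or empty word $U$, let $X(d,U)$ be the fiber sum of $X_d$ and $X_{U_GU}$, with the fibers identified through $\Sigma$. By Proposition~\ref{prop:Xd} and Theorem~\ref{thm:spin}, both summands have spin structures inducing $q$. These agree on the boundary $S^1\times\Sigma$ of a fiber neighborhood, so $X(d,U)$ is spin.

The fibration $X_{U_GU}$ has fundamental group $G$. It has a section, so the meridian of its fiber is trivial in the complement of the fiber. By the Seifert--van Kampen theorem,
\[ \pi_1(X(d,U))\cong\pi_1(X_d)*_{\pi_1(\Sigma)}G\cong G, \]
since $\pi_1(\Sigma)\to\pi_1(X_d)$ is surjective and $\rho_G$ factors through it.

\subsection{The geography} \

\begin{proof}[Proof of Theorem~B]
The admissible pairs form a group $\mathcal L\subset\Z^2$, generated by $(1,8)$ and $(3,8)$. Set $v_1=(\mu,9\mu)$. Then
\[ (\chi_h,c_1^2)(X(d,U))=(2s_0,0)+d\,v_1+v(U_G)+v(U). \]
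The vectors $v_0$ and $v_1$ lie in $\mathcal L$, since each is a difference of two such pairs. The slope of $v_1$ is $9$, and the slope of $v_0$ is a number $\lambda<8$. Hence $\mathcal L'=\Z v_0+\Z v_1$ has finite index in $\mathcal L$.

By Lemma~\ref{lem:good}(b), the vectors $v(U_1)$ and $v(U_2)$ generate the finite group $\mathcal L/\mathcal L'$. They therefore generate it as a semigroup. So each coset of $\mathcal L'$ contains the pair $w=(\chi_h,c_1^2)(X(1,U))$ for some good $U$. Fix one such $w$ in each coset. For all integers $i,j\ge0$, the point $w+iv_0+jv_1$ is realized by $X(1+j,\,UU_0^{\,i})$.

An admissible pair $(m,n)$ equals $w+iv_0+jv_1$ for one of these finitely many $w$ and for some integers $i,j$. We have $i\ge0$ when $9m-n$ is at least its value at $w$. We have $j\ge0$ when $n-\lambda m$ is at least its value at $w$. Hence there is a constant $C'$ such that the fibrations $X(d,U)$ realize all admissible pairs with
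\[ \lambda m+C'\le n\le 9m-C'. \]
Since $\lambda<8$, there is an $m_0$ such that $\lambda m+C'\le 8m-16s_G$ for all $m\ge m_0$. Set $C_G=\max(C',9m_0)$.

An admissible pair with $0\le n\le 9m-C_G$ has $m\ge m_0$. If $n\ge\lambda m+C'$, it is realized by some $X(d,U)$. Otherwise $0\le n\le 8m-16s_G$, and it is realized by Theorem~A.
\end{proof}

\begin{proof}[Proof of Corollary~C]
The form $tE_8\oplus lH$ corresponds to the admissible pair $m=\frac12(8t+l+1)$, $n=8m+8t$. Here $9m-n=\frac12(l+1-8t)$. So Theorem~B for the trivial group gives the first statement, with $C=2C_G$. The signature is non-negative, so the fibration is one of the $X=X(d,U)$. Enlarging $C$ if necessary, we have $b_2^+(X)>1$.

Since $U_G$ begins with $U_0U_0$, the manifold $X$ is a fiber sum in which $c_0$ is a vanishing cycle on both sides. Let $\gamma\subset\Sigma$ meet $c_0$ once, and let $T=S^1\times\gamma$ be the Lagrangian rim torus in the neck of this sum. The two thimbles of $c_0$ form a sphere which meets $T$ once. So $T$ is homologically essential and $\pi_1(X\setminus T)=1$. After perturbing the symplectic form, we may assume that $T$ is symplectic \cite{Gompf}.

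The rest is the standard knot surgery argument, as in \cite{FHP}. Knot surgery on $T$ preserves the homeomorphism type, and multiplies the non-zero Seiberg--Witten invariant of $X$ by the Alexander polynomial of the knot \cite{FS2}. Fibered knots give infinitely many symplectic manifolds. Knots with non-monic Alexander polynomial give infinitely many non-symplectic ones. All of them are simply-connected and spin with non-zero Seiberg--Witten invariant, and are therefore irreducible.
\end{proof}

\end{document}
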